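# Existence of solutions of the AdS₅/CFT₄ quantum spectral curve at weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $\mathbf P\mu$-system, the Riemann–Hilbert problem conjectured to give the spectrum of planar $\mathcal N=4$ super Yang–Mills theory, and prove that it has solutions at small non-zero coupling $g$ in all sectors. Every primary solution of the one-loop $\mathfrak{psu}(2,2|4)$ Q-system with zero momentum and non-zero one-loop anomalous dimension is the limit of a family of exact solutions, given by a convergent Puiseux series in $g^2$. No parity or left-right symmetry is assumed. Multiplets at the unitarity bound and solutions with auxiliary Bethe roots at the origin are included. For typical simple one-loop solutions, the perturbation series in $g^2$ exists to all orders, is unique up to symmetry, and converges.

The system is overdetermined by three equations, and the main step is to prove three identities that remove this excess. Two correspond to the quantisation of the Lorentz spins. The third is a finite-coupling form of level matching.

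## Notations

| | |
|---|---|
| $u,\ t$ | spectral parameter, $t=g^2$ |
| $X,\ Y$ | $X+Y=u$, $XY=t$, $X\sim u$ at infinity |
| $\tilde f$ | continuation through the cut $[-2g,2g]$, i.e. $X\leftrightarrow Y$ |
| $f^{[n]}$ | $f(u+in/2)$; "periodic" means $f^{[2]}=f$ |
| $P,\ R$ | the column $(\mathbf P_a)$ and the row $(\mathbf P^a)$, $a=1,\dots,4$ |
| $J,\ v\wedge w$ | $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and $v^TJw$ for $v,w\in\mathbb C^2$ |
| $\mathbb D,\ \oint$ | the disc $\lvert u\rvert<\varrho$ with small $\varrho<1/4$, and the integral over its boundary |
| $\mathcal A$ | Banach algebra of series $\sum f_nu^n$ with $\sum(1+\lvert n\rvert)\lvert f_n\rvert\varrho^n<\infty$; $\operatorname{Res}f=f_{-1}$ |
| $\mathcal A_+,\ \mathcal A_{\le m}$ | series with $n\ge0$, with $n\le m$; $\Pi_+,\Pi_-$ project on $\mathcal A_+,\mathcal A_{\le-1}$ |

## 1 Introduction

The spectrum of planar $\mathcal N=4$ super Yang–Mills theory is believed to be encoded in the quantum spectral curve (QSC) of Gromov, Kazakov, Leurent and Volin [1, 2]. Its shortest form, the $\mathbf P\mu$-system, is a non-linear Riemann–Hilbert problem with branch points at $\pm2g+i\mathbb Z$. Each non-protected multiplet of single-trace operators should correspond to a solution, whose large-$u$ behaviour gives the conformal dimension.

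The first question is whether these solutions exist. The evidence is strong. Marboe and Volin solved the leading-order equations [4] and gave an algorithm for the corrections [3, 5], which they applied to more than 8000 solutions. There are also numerical solutions [6, 7] and a strong coupling expansion [8]. These computations take existence as their starting point. We know of no published proof, for general states, that the algorithm can be continued to all orders or that its output converges.

At $g=0$ the QSC becomes the Q-system of a non-compact rational spin chain. For compact chains, completeness of such systems was proved by Mukhin, Tarasov and Varchenko [9] for $\mathfrak{gl}_{\mathsf m}$ and by Chernyak, Leurent and Volin [10] for $\mathfrak{gl}_{\mathsf m|\mathsf n}$. The latter work names completeness of the QSC as a goal of this programme. Besides a one-loop count, that goal requires a proof that each one-loop solution survives when the coupling is turned on. This is the subject of the present paper, and the result is Theorem 2.2.

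There are two obstacles to using the implicit function theorem. First, the limit $g\to0$ is singular: cuts collapse to poles and the matrix $\mu$ becomes degenerate. We resolve this by explicit coordinates on the solutions of the equations near the cut. One of the relations between these coordinates is $\sigma\sigma'=g^2$, which allows for the odd powers of $g$ observed in [5].

Second, there are more equations than unknowns. For instance, the zero-momentum condition is imposed on top of the Bethe equations. At one loop this is consistent because the Bethe equations force the shift eigenvalue to be an $L$-th root of unity. We prove a counterpart of this fact at non-zero coupling, with wrapping corrections included.

Several ingredients come from elsewhere. We use the $\mathbf Q\omega$-system of [2], the weak coupling ansatz of [5], and Birkhoff's theory of difference equations [11, 12]. Section 3 combines bispectral duality [13] with a Wronskian argument going back to Eisenbud and Harris [14]. The two-form of Section 5 is built from the Polyakov–Wiegmann cocycle [15]. The treatment of the collapsing cut is inspired by the opening of nodes in [16], and the removal of obstructions by $T^1$-lifting [17].

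The paper is organised as follows. Section 2 gives the definitions and the main theorem. Section 3 proves that there are finitely many one-loop solutions. Section 4 presents the QSC as an intersection of two sets in a space of loops, and Section 5 proves the three identities. Existence is proved in Section 6, uniqueness and convergence in Section 7. Section 8 contains a summary and applications. Appendix A constructs the fundamental solutions.

## 2 Definitions and basic properties

### 2.1 The $\mathbf P\mu$-system

We follow the conventions of [5]. A solution consists of a column $P$, a row $R$, and an antisymmetric $4\times4$ matrix $\mu$ with constant non-zero Pfaffian. The functions $P,R$ are holomorphic off $[-2g,2g]$. The matrix $\mu$ is holomorphic off $[-2g,2g]+i\mathbb Z$ and polynomially bounded at infinity in horizontal strips. Near $[-2g,2g]$ all three are holomorphic functions of $X$, and
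$$RP=0,\qquad \tilde P=\mu R^T,\qquad \tilde R^T=\mu^{-1}P,\qquad \tilde\mu=\mu^{[2]}=\mu+P\tilde P^T-\tilde PP^T.\tag{2.1}$$
These equations imply
$$\mu=U\mu^{[2]}U^T,\qquad U:=1+PR.\tag{2.2}$$

The $\mathfrak{su}(4)$ charges are integers $\lambda_1>\dots>\lambda_4$ such that $P_a=(P_a^\infty+o(1))u^{-\lambda_a}$ and $R_a=(R_a^\infty+o(1))u^{\lambda_a-1}$. Put $\Lambda=\operatorname{diag}(\lambda_a)$. The $\mathfrak{su}(2,2)$ charges $\nu_j$ are the eigenvalues of $K=-\Lambda-iP^\infty R^\infty$. Equivalently,
$$P_a^\infty R_a^\infty=i\,\frac{\prod_j(\lambda_a+\nu_j)}{\prod_{b\ne a}(\lambda_a-\lambda_b)}.\tag{2.3}$$
The anomalous dimension $\gamma$ shifts the charges $\nu_j$ by $\frac\gamma2(-1,-1,1,1)_j$.

The ten-dimensional group $H$ of invertible lower triangular matrices acts by $(P,R,\mu)\mapsto(hP,Rh^{-1},h\mu h^T)$. Another symmetry is $(P,R,\mu)\mapsto(XP,R/X,t\mu)$, which shifts $\lambda_a$ by $-1$ and $\nu_j$ by $1$.

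### 2.2 One-loop solutions

Fix integers $L\ge1$, $\lambda_1>\dots>\lambda_4$ and $\nu_1<\dots<\nu_4$ satisfying the unitarity bounds $\lambda_1+\nu_2\le0\le\lambda_4+\nu_3$. Equality in the first bound is called *left shortening*, and equality in the second *right shortening*.

**Definition 2.1.** A *one-loop solution* consists of the following polynomial matrices: a column $p$, a row $R$, a $4\times2$ matrix $\psi$ with columns $\psi_1,\psi_2$, a $2\times4$ matrix $\phi$ with rows $\phi_3,\phi_4$, and $l=(l_1,l_2)$, $k=(k_3,k_4)^T$. They satisfy
$$\psi-\psi^{[2]}=pl,\quad R\psi=u^Ll,\quad \phi^{[2]}-\phi=kR,\quad \phi p=u^Lk,\quad \phi\psi=0,\quad Rp=0,\tag{2.4}$$
together with:

1. $\deg p_a\le L-\lambda_a$ and $\deg R_a\le\lambda_a-1$;
2. $u^\Lambda\psi_j$ grows exactly as $u^{-\nu_j}$, and $\phi_ju^{-\Lambda}$ exactly as $u^{\nu_j}$;
3. under left shortening $\lambda_1=L+1$ and $\deg R_1=L$; under right shortening $\lambda_4=0$ and $\deg p_4=L$.

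The solution is *primary* if $p(0)\ne0$ under left shortening and $R(0)\neq0$ under right shortening.

This is the polynomial part of the leading-order Q-system of [4, 5]. Without shortening every solution is primary. With shortening, several short multiplets of different lengths join into one long multiplet, and primarity is the condition that selects a representative.

With $P=u^{-L}p$, equations (2.4) give $\psi=U\psi^{[2]}$ and $\phi^{[2]}=\phi U$. We disregard triangular changes of basis in $\psi$ and $\phi$, so a solution is a triple $(P,R,V)$ with $V=\operatorname{span}(\psi_1,\psi_2)$.

The leading coefficients in condition 2 are eigenvectors of $K$, so the $\nu_j$ are its eigenvalues. By (2.3) and condition 3, the bounds in condition 1 are attained, except that $p_1=0$ under left shortening and $R_4=0$ under right shortening. The eigenvector $c$ for $\nu_2$ has $R^\infty c\ne0$: otherwise it would be a coordinate vector $e_a$ with $\lambda_a+\nu_2=0$ and $R_a^\infty=0$, against condition 3. Together with the dual argument this gives
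$$\deg l_2=-\nu_2-1-L,\qquad \deg k_3=\nu_3.\tag{2.5}$$
In particular $l_2$ and $k_3$ are non-zero. They are constants under left and right shortening, respectively.

Put $M=\psi_1\psi_2^T-\psi_2\psi_1^T$. The solution has *zero momentum* if $M(0)=M(i)$. Lemma 2.4 shows that then
$$M'(i)-M'(0)=\frac{\gamma_1}{2i}M(0)$$
for a unique number $\gamma_1$, the *one-loop anomalous dimension*.

A solution is *typical* if none of the vectors $p,R,l,k$ vanishes at $u=0$. It is *simple* if every solution of the linearisation of (2.4), with the same degree bounds, comes from $H$ and changes of basis. This is the analogue of a non-degenerate Gaudin matrix.

> **Example.** Let $L,\mathsf S\ge2$, and let $\mathbf Q$ be a polynomial of degree $\mathsf S$ solving the $\mathfrak{sl}(2)$ Baxter equation
> $$(u+\tfrac i2)^L\mathbf Q^{[2]}+(u-\tfrac i2)^L\mathbf Q^{[-2]}=\mathbf T\mathbf Q$$
> with polynomial $\mathbf T$. Write $\Sigma f$ for a polynomial with $\Sigma f-(\Sigma f)^{[2]}=f$. Define $f$ by $f^{[1]}-f^{[-1]}=\mathbf T-(u+\frac i2)^L-(u-\frac i2)^L$, and put
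> $$\alpha=\mathbf Q^{[-1]},\quad l_1=\alpha-\alpha^{[2]},\quad \beta=f\alpha+u^Ll_1,\quad h=u^L+f\,\Sigma1-\Sigma f.$$
> The Baxter equation becomes $\beta-\beta^{[2]}=fl_1$. For a suitable constant in $\Sigma(hl_1)$, equations (2.4) are solved by
> $$p=(0,1,f,h)^T,\quad \psi_1=(0,\alpha,\beta,\Sigma(hl_1))^T,\quad \psi_2=(1,\Sigma1,\Sigma f,\Sigma h)^T,$$
> $$R=(h,-f,1,0),\quad \phi_3=(-\Sigma h,\Sigma f,-\Sigma1,1),\quad \phi_4=(\Sigma(hl_1),-\beta,\alpha,0),$$
> with $l_2=k_3=1$ and $k_4=-l_1$. The leading coefficient of $h$ is $-(\mathsf S-1)(\mathsf S+L)/L\ne0$. This is a primary typical solution with $\lambda=(L+1,L,1,0)$ and $\nu=(-L-\mathsf S,-L-1,0,\mathsf S-1)$, and $M_{12}=-\mathbf Q^{[-1]}$. The Konishi multiplet has $L=2$, $\mathbf Q=u^2-\frac1{12}$ and $\gamma_1=12$.

### 2.3 Lifting to non-zero coupling

Let $t=s^m$. Following [5], a *formal solution* has the form
$$X^LP_a=\sum_{n=0}^{L-\lambda_a}d_{a,n}X^n+\sum_{n\ge1}c_{a,n}Y^n,\quad R_a=\sum_{n=0}^{\lambda_a-1}d^{a,n}X^n+\sum_{n\ge1}c^{a,n}Y^n,\quad t^L\mu=\sum_{n\ge0}s^nM_n(u).\tag{2.6}$$
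The coefficients $c,d$ belong to $\mathbb C[[s]]$. The $M_n$ are meromorphic, with poles in $i\mathbb Z$, and polynomially bounded at infinity in horizontal strips. Equations (2.1) are imposed order by order near $u=0$. The condition $\tilde\mu=\mu^{[2]}$ means that $\mu+\mu^{[2]}$ and $(\mu-\mu^{[2]})/(X-Y)$ have no pole at $u=0$.

The *leading term* is a one-loop solution $\xi$ if $P,R$ reduce at $s=0$ to those of $\xi$ and $M_0$ is a non-zero multiple of $M$.

**Theorem 2.2.** *Let $\xi$ be a primary one-loop solution with zero momentum and $\gamma_1\ne0$.*

*(a) There are an integer $m\geq1$ and, for all small $s\ne0$, a solution of the $\mathbf P\mu$-system with $g^2=s^m$, with the following properties. The functions $P$, $R$ and a suitable multiple of $\mu$ are holomorphic in $s$. As $s\to0$ they tend to $P,R,M$ of $\xi$, locally uniformly for $u\notin i\mathbb Z$. The charges are $\lambda_a$ and $\nu_j+\frac\gamma2(-1,-1,1,1)_j$, where $\gamma$ is holomorphic in $s$ and $\gamma=\gamma_1g^2+o(g^2)$.*

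*(b) If $\xi$ is typical and simple, one can take $m=1$. Up to $H$-transformations depending on $g^2$, there is exactly one formal solution in powers of $g^2$ with leading term $\xi$, and it is the Taylor series of this family. In particular, the perturbation series of $\gamma$ has a positive radius of convergence.*

### 2.4 Fundamental solutions

Fix a one-loop solution and put $N=\operatorname{diag}(\nu_j)$. Let $(P,R)$ vary near it with $P_a\in\mathcal A_{\le-\lambda_a}$ and $R_a\in\mathcal A_{\le\lambda_a-1}$.

**Lemma 2.3.** *The equation $\Psi=U\Psi^{[2]}$ has invertible solutions $\Psi^\downarrow$ and $\Psi^\uparrow$, holomorphic outside the discs $\mathbb D-in$, $n\ge0$, and $\mathbb D+in$, $n\ge1$, respectively. In the half-planes $\operatorname{Im}u\ge-2$ and $\operatorname{Im}u\le2$, respectively,*
$$\Psi^{\downarrow,\uparrow}=u^{-\Lambda}\big(\Phi_0+\Phi_1u^{-1}+O(u^{-2})\big)u^{-N}u^{-C}.\tag{2.7}$$
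*Here $\Phi_0$ is invertible, $C$ is lower triangular, and $N+C$ has the eigenvalues of $K$. Everything depends holomorphically on $(P,R)$, with uniform remainders. The periodic matrix $(\Psi^\downarrow)^{-1}\Psi^\uparrow$ tends to $1$ as $\operatorname{Re}u\to+\infty$ and to $e^{2\pi iC}$ as $\operatorname{Re}u\to-\infty$.*

The proof is in Appendix A. We often use two elementary facts. An entire periodic function that is polynomially bounded in a strip is constant. An entire solution of $\Psi=U\Psi^{[2]}$ that is polynomially bounded in a strip of height one is a polynomial, because $u^\Lambda U(u+i)^{-\Lambda}=1+O(1/u)$.

We call $(P,R,G)$, with $G$ invertible and lower triangular, a *global datum*. To it we attach $\Psi=\Psi^\downarrow G$, $\Psi'=\Psi^\uparrow G$, $\Gamma=\Psi^{[2]}$, and
$$Q=\Gamma^{-1}P,\quad S=R\Gamma,\quad T=1+QS=\Gamma^{-1}\Psi,\quad \Xi=\Psi^{-1}\Psi',\quad E=\Gamma^{-1}\Psi'=T\Xi.\tag{2.8}$$
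The matrices $\Gamma$ and $E$ are holomorphic and invertible for $|u|<1/2$. The matrix $\Xi$ is periodic, $\Xi(+\infty)=1$, and $\Xi(-\infty)=G^{-1}e^{2\pi iC}G$ is lower triangular.

**Lemma 2.4.** *For a one-loop solution, $G$ can be chosen so that $\psi$ forms the first two columns of $\Psi$ and $\Psi'$, and $\phi$ forms the last two rows of their inverses. Then, in $2\times2$ blocks,*
$$Q=\begin{pmatrix}u^{-L}q\\k\end{pmatrix},\qquad S=(u^Ll,\ r),\qquad \Xi=\begin{pmatrix}1&Z\\0&1\end{pmatrix},\tag{2.9}$$
*with $q,r$ holomorphic in $\mathbb D$ and $lq+rk=0$. Moreover $\Xi(-\infty)=1$, $L\ge2$, and $M=(1+lq)M^{[2]}+O(u^L)$ with $M(i)\neq0$.*

*Proof.* The matrices $(\Psi^\downarrow)^{-1}\psi$ and $(\Psi^\uparrow)^{-1}\psi$ are periodic, entire and polynomially bounded, hence constant. They agree at $+\infty$. The same holds for $\phi\Psi^{\downarrow}$ and $\phi\Psi^\uparrow$. By condition 2, (2.7) and $\phi\psi=0$, these constants are the first two columns of a lower triangular $G$ and the last two rows of $G^{-1}$. This gives (2.9). Being lower triangular, $\Xi(-\infty)$ equals $1$.

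The upper blocks of $E$ are $1+ql$ and $(1+ql)Z+u^{-L}qr$, and its lower left block is $u^Lkl$. So $1+ql$ is invertible at $u=0$, and $Z$ has a pole of order at most $L$. If $L=1$, then $Z=0$, since $Z$ vanishes at both ends of the cylinder. Then $\Psi=\Psi'$ is a polynomial, which is impossible because its last column decays by (2.7). The formula for $M$ follows from $\Psi=\Gamma T$. ∎

Thus zero momentum means $(lq)(0)=0$, and $\gamma_1=-2i(lq)'(0)$.

For $\xi$ as in Theorem 2.2, the function $lq=-rk$ has a simple zero at $u=0$. If $l(0)=0$, replace $(L,p,l)$ by $(L+1,up,l/u)$. If $r(0)=0$, equivalently $R(0)=0$, replace $(L,R,k)$ by $(L-1,R/u,uk)$; this is the second symmetry of Section 2.1 at $g=0$. The first case does not occur under left shortening, nor the second under right shortening. So the result is again a primary solution with the same $U$ and $M$, and we may assume
$$l(0)\ne0,\qquad r(0)\ne0.\tag{2.10}$$
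Under left shortening we also have $q(0)\ne0$, and under right shortening $k(0)\ne0$.

## 3 Finiteness

**Proposition 3.1.** *For fixed $L,\lambda,\nu$ there are finitely many $H$-orbits of one-loop solutions.*

*Proof. Step 1: there are finitely many kernels $R(u)p(u')$.* Let $\vartheta=-iz\partial_z$ and
$$\mathcal L=\vartheta^L-\sum_aR_a(\vartheta)\,\frac z{1-z}\,p_a(\vartheta).$$
Since $\deg R_ap_a\le L-1$ and $Rp=0$, this operator is monic of order $L$ and has no term of order $L-1$. Its solutions therefore have a constant Wronskian with respect to $\vartheta$.

By Lemma 2.4, $\psi(0)$ and $\phi(0)$ have rank two. As $\phi p\equiv0$ modulo $u^L$, we can write $p\equiv\psi q'$ modulo $u^L$. Put
$$f(z,u)=z^{iu}\sum_{n\ge0}c_nz^n,\qquad c_0=1,\qquad c_n=l(u-in)\,q'(u).$$
By (2.4), the sum $\sum_{j=0}^{n-1}p(u-ij)c_j$ telescopes to $\psi(u-in+i)q'(u)$ modulo $u^L$. Multiplying by $R(u-in)$ gives $(u-in)^Lc_n$. Hence $\mathcal Lf\equiv0$ modulo $u^L$.

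The first $L$ Taylor coefficients of $f$ in $u$ are linearly independent, by their behaviour at $z=0$, so they span $\ker\mathcal L$. They belong to the finite-dimensional space
$$\mathcal E=(1-z)^{-c}\,\mathbb C[z]_{\le c}\otimes\mathbb C[\log z]_{<L},\qquad c=-\nu_1.$$

The Wronskian is linear in the Plücker coordinates. So the $L$-dimensional subspaces of $\mathcal E$ with constant Wronskian form a projective variety. On it, the value of this constant is a linear form that never vanishes. A projective variety disjoint from a hyperplane is finite. Finally, $\ker\mathcal L$ determines $\mathcal L$, and $\mathcal Lz^{iu}$ determines $R(u-in)p(u)$ for all $n\ge1$.

*Step 2: the kernel determines the orbit.* Let $I$ be the set of indices $a$ with $p_aR_a\ne0$. The degrees of these $p_a$ are distinct, and so are those of these $R_a$. So the kernel determines them up to $H$.

Under left shortening it remains to find $R_1$. Here $p_1=0$, so the first component $\psi_{2,1}$ of $\psi_2$ is constant. It is non-zero, since otherwise $-\lambda_1$ would be a double eigenvalue of the block triangular matrix $K$. By (2.5), $l_2$ is a non-zero constant, and
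$$R_1\psi_{2,1}=u^Ll_2-\sum_{a\in I}R_a\psi_{2,a},\qquad \psi_{2,a}-\psi_{2,a}^{[2]}=p_al_2.$$
This fixes $R_1$ up to a factor and the addition of multiples of the $R_a$, $a\in I$. These are $H$-transformations that preserve $p$. The dual argument fixes $p_4$ under right shortening.

By (2.7), the space of polynomial solutions of $\psi=U\psi^{[2]}$ is $V$, or $V\oplus\mathbb Ce_4$ under right shortening. The dual statement holds for $\phi$. So $V$ is determined by $(P,R)$ unless both shortenings occur. In that case choose $\psi_1$ with zero first component. The possible planes are then $\operatorname{span}(\psi_1,\psi_2+ce_4)$. They form one orbit of the matrices $1+c\,e_{41}\in H$, which fix $(P,R)$. ∎

## 4 The quantum spectral curve as an intersection

From now on $\xi$ is as in Theorem 2.2 and satisfies (2.10). With $G$ from Lemma 2.4 it gives the *base point* in each of the spaces below. All statements concern small neighbourhoods of the base point.

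### 4.1 The space of loops

For $f\in\mathcal A$ put
$$\mathcal Kf(u)=\frac1i\oint\frac{f(u')\,du'}{e^{2\pi(u-u')}-1}.$$
This is the unique bounded periodic function, holomorphic outside $\mathbb D+i\mathbb Z$, with $\mathcal Kf-f\in\mathcal A_+$ and $\mathcal Kf(+\infty)=0$. It depends only on $\Pi_-f$, and $\mathcal Kf(-\infty)=-2\pi\operatorname{Res}f$.

Let $\mathcal P$ be the set of $(Q,S)\in\mathcal A^4\times\mathcal A^4$ with $SQ=0$. Choose $\varrho$ so small that, at the base point, some component $Q_{j_0}$ has no zeros on $\partial\mathbb D$, and each of $l,r$ has a component without zeros in $\overline{\mathbb D}$. Forgetting $S_{j_0}$ defines a chart $z:\mathcal P\to\mathcal A^7$.

**Lemma 4.1.** *For $(Q,S)\in\mathcal P$ there is a unique $\Xi=1+\mathcal Kf$ such that $E=(1+QS)\Xi$ has entries in $\mathcal A_+$. The matrices $\Xi$ and $E$ are invertible and depend holomorphically on $(Q,S)$.*

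*Proof.* It suffices to show that $f\mapsto\Pi_-(T\mathcal Kf)$ is invertible on matrices over $\mathcal A_{\le-1}$ at the base point. There $T=E\Xi^{-1}$. The relation $\mathcal Kf=\Xi\,\mathcal Kf'$ defines an invertible change of variable, after which the map becomes $f'\mapsto\Pi_-(Ef')$. Its inverse is $\Pi_-E^{-1}$. ∎

For global data with $RP=0$, these are the matrices in (2.8).

### 4.2 Gluing data

For $t\neq0$ the double cover $XY=t$ of $\mathbb D$ is an annulus. We call $f_0+Xf_1$, with $f_0,f_1\in\mathcal A_+$, a *neck function*. Neck functions form a ring containing $X^{-1}$. The tilde-invariant ones form $\mathcal A_+$, and the tilde-odd ones form $(X-Y)\mathcal A_+$. On $\partial\mathbb D$, the functions $X^{\pm1}$ and $Y$ are holomorphic in $t$, also at $t=0$.

Take parameters
$$b=(v,w,x,y;\ \sigma,\sigma',\tau,\tau'),\qquad v,w,x,y\in\mathcal A_+^2,\quad \sigma,\sigma',\tau,\tau'\in\mathbb C.$$
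Put $t=\sigma\sigma'$, $\kappa=\tau\sigma't^{L-1}$, and
$$q=\sigma v+Xw,\quad q^\flat=v+\sigma'w/X,\quad k=\tau x+Xy,\quad k^\flat=x+\tau'y/X,$$
$$A=1+\mathcal K[Y\,v\wedge w],\quad D=1+\mathcal K[Y\,x\wedge y],\quad B=\mathcal K[X^{-L}q\,k^{\flat T}].\tag{4.1}$$
Define loops $Q,S$ by
$$Q=\begin{pmatrix}X^{-L}q\\k\end{pmatrix},\qquad \begin{pmatrix}AJ&\kappa B\\-B^T&DJ\end{pmatrix}S^T=\begin{pmatrix}X^Lq^\flat\\k^\flat\end{pmatrix}.\tag{4.2}$$
At $t=0$ we have $A=D=1$ and $\kappa=0$, so $Q$ and $S$ are holomorphic in $b$. Finally put
$$\chi=(AD-\kappa\det B)\,SQ/(X-Y).$$
We call $b$ a *gluing datum* if $\sigma\sigma'=\tau\tau'$ and $\Pi_+\chi=0$.

**Lemma 4.2.** *The loops (2.9) of $\xi$ come from a gluing datum with $\sigma'=\tau'=0$. It satisfies $v(0)\neq0$, $x(0)\ne0$ and $\gamma_1=-2i(v\wedge w)(0)$. Also $w(0)\neq0$ if $\sigma=0$, and $y(0)\neq0$ if $\tau=0$.*

*Proof.* Put $v=Jl^T$, so that $lq=v\wedge q$. Since $(lq)(0)=0$, we have $q(0)=\sigma v(0)$ for a unique $\sigma$, and then $q=\sigma v+uw$.

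Put $B=ZJ$ and $x=Jr^T-u^LB^Tl^T\in\mathcal A_+^2$, so that (4.2) holds. Then
$$u^{-L}qx^T=-(qlZ+u^{-L}qr)J.$$
This differs from $B$ by a holomorphic function, because $(1+ql)Z+u^{-L}qr$ is holomorphic. So $B$ is given by (4.1).

The same fact gives $(u^LlZ)(0)=0$, hence $x(0)=Jr(0)^T$. Since $(rk)(0)=0$, we get $k=\tau x+uy$. The remaining claims hold because $lq=-rk=u\,v\wedge w$ has a simple zero. ∎

**Lemma 4.3.** *For a gluing datum, $SQ=0$ and*
$$\Xi=\begin{pmatrix}A&-BJ\\\kappa B^TJ&D\end{pmatrix}.\tag{4.3}$$
*If $t\ne0$, the periodic antisymmetric matrix*
$$\omega=\begin{pmatrix}t^{-L}\sigma AJ&\tau B\\-\tau B^T&\tau DJ\end{pmatrix}$$
*satisfies $\omega S^T=\tilde Q$. Moreover, $F:=\omega-Q\tilde Q^T$ is invertible over $\mathcal A_+$, and $Q,S,\omega$ consist of neck functions.*

*Proof.* Assume at first only that $\sigma\sigma'=\tau\tau'\ne0$. Then $\tilde q=\sigma q^\flat$, $\tilde k=\tau k^\flat$ and $\kappa=t^L\tau/\sigma$. So (4.2) says $\omega S^T=\tilde Q$.

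The symmetric part of $F$ is a tilde-invariant neck function. Its upper right block lies over $\mathcal A_+$ by the definition of $B$. The antisymmetric parts of its diagonal blocks lie over $\mathcal A_+$ by the definitions of $A$ and $D$, since $q\wedge\tilde q=\sigma(2Y-u)\,v\wedge w$ and likewise for $k$. Hence $F$ has entries in $\mathcal A_+$.

It follows that $\omega=F+Q\tilde Q^T$ is a neck function, with $\tilde\omega=\omega+\tilde QQ^T-Q\tilde Q^T$. Therefore
$$\operatorname{Pf}\tilde\omega-\operatorname{Pf}\omega=SQ\,\operatorname{Pf}\omega,\qquad \operatorname{Pf}\omega=t^{-L}\sigma\tau(AD-\kappa\det B).$$
The left side of the first equation is tilde-odd, so $\chi\in\mathcal A_+$. Also $T\omega=F$, and $\omega\,\omega(+\infty)^{-1}$ is the matrix (4.3). So $T$ times this matrix has entries in $\mathcal A_+$.

Both conclusions extend to $t=0$ by continuity, since $t\neq0$ is dense in the cone $\sigma\sigma'=\tau\tau'$. Thus $\Pi_+\chi=0$ implies $SQ=0$, and Lemma 4.1 gives (4.3). Finally $F=E\,\omega(+\infty)$ is invertible and $S^T=F^{-1}\tilde Q$. ∎

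At $t=0$ there are up to four branches. Label them by $e=0$ if $\sigma'=0$ and $e=1$ if $\sigma=0$, and by $e'=0$ if $\tau'=0$ and $e'=1$ if $\tau=0$.

**Lemma 4.4.** *On the branch $(e,e')$, the triple $(u^{-e'}Q,u^{e'}S,\Xi)$ has the form (2.9), with $L$ replaced by $L'=L-e+e'\ge1$ and with $q,k,l,r$ holomorphic and $(lq)(0)=0$. On each branch, $(Q,S)$ determines $b$.*

*Proof.* In (4.1), $q$ is divisible by $u^e$ and $k$ by $u^{e'}$. The functions $q^\flat$ and $k^\flat$ have poles of order at most $e$ and $e'$. So $B$ has a pole of order at most $L'$. The first claim follows from (4.2), (4.3) and $q^\flat\wedge q=u\,v\wedge w$.

The pair $(Q,S)$ determines $B$ through $\Xi$, and hence $q,q^\flat,k,k^\flat$. If $\sigma'=0$, then $v=q^\flat$, and $q(0)=\sigma v(0)$ gives $\sigma$ and then $w$. If $\sigma=0$, then $w=q/u$, and the residue $\sigma'w(0)$ of $q^\flat$ gives $\sigma'$ and then $v$. The same applies to $k$. ∎

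### 4.3 From an intersection point to a solution

**Proposition 4.5.** *Suppose that a global datum with $RP=0$ and a gluing datum with $t\ne0$ give the same point of $\mathcal P$. Then $P$, $R$ and $\mu=\Psi\omega\Psi^T$ solve the $\mathbf P\mu$-system. Its charges are $\lambda_a$ and $\nu_j+\frac\gamma2(-1,-1,1,1)_j$, with*
$$e^{-i\pi\gamma}=1-2\pi\operatorname{Res}(Y\,v\wedge w).\tag{4.4}$$

*Proof.* On $\partial\mathbb D$, the functions $P=\Gamma Q$, $R=S\Gamma^{-1}$, $\Psi=\Gamma T$ and $\omega$ are neck functions. They therefore continue up to the cut and through it. So $P,R,\mu$ have the required analytic properties, and $\mu$ is polynomially bounded by (2.7).

We have $T\omega T^T=F+\tilde QQ^T=\tilde\omega$. Hence
$$\mu=\Gamma\tilde\omega\Gamma^T,\qquad \mu^{[2]}=\Gamma\omega\Gamma^T=\tilde\mu.$$
The formula for $\tilde\mu-\mu$ follows from that for $\tilde\omega-\omega$. From $\tilde\omega S^T=\tilde Q$ we get $\mu R^T=\tilde P$. The continuation of this identity, together with $\tilde RP=\tilde R\tilde P=0$, gives $\mu\tilde R^T=P$.

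As $\det U=\det T=1$, both $\det\Psi$ and $\det\omega=\det F$ are entire and periodic, hence constant. So $\operatorname{Pf}\mu$ is a non-zero constant.

The diagonal of $\Xi(-\infty)$ is that of $e^{2\pi iC}$. By (4.3) it equals $(A,A,D,D)$ at $-\infty$. The matrix $C$ has small eigenvalues, and $\operatorname{tr}C=0$ because $R^\infty P^\infty=0$. So its diagonal is $\frac\gamma2(-1,-1,1,1)$, with $e^{-i\pi\gamma}=A(-\infty)$. ∎

## 5 Spin quantisation and level matching

For a family in $\mathcal P$ with parameter $s$, let $d$ be the exterior derivative in $(u,s)$, and write $\partial=\partial_u$, $\delta=\partial_s$. Put
$$\Theta=\operatorname{tr}(dE\,E^{-1}\wedge dT\,T^{-1})+2\,dS\wedge dQ.$$
Define three holomorphic one-forms on $\mathcal P$:
$$\theta_1=d\,\Xi_{12}(-\infty),\qquad \theta_2=d\,\Xi_{34}(-\infty),\qquad \theta_3=\oint\Theta.$$
The subscripts of $\Xi$ denote matrix entries. The weight $1+|n|$ in the norm of $\mathcal A$ makes $\theta_3$ continuous.

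**Proposition 5.1.** *The forms $\theta_1,\theta_2,\theta_3$ vanish along every holomorphic curve of global data with $RP=0$, and along every holomorphic curve of gluing data. They are linearly independent at the base point.*

For $\theta_1$ and $\theta_2$ the vanishing is immediate. On global data $\Xi(-\infty)$ is lower triangular, and on gluing data its diagonal blocks are scalar. The rest of this section proves the other statements.

We use the following identity, valid for $T=1+QS$ with $SQ=0$ and any matrix one-form $\alpha$:
$$\operatorname{tr}(\alpha\wedge dT\,T^{-1})=S\alpha\wedge dQ-dS\wedge\alpha Q+(S\alpha Q)\wedge(S\,dQ).\tag{5.1}$$
The expression for $\operatorname{tr}(\alpha\wedge T^{-1}dT)$ differs only by the sign of the last term.

### 5.1 Global data

Put $\alpha=d\Gamma\,\Gamma^{-1}$, $\beta=d\Psi'\,\Psi'^{-1}$ and
$$\alpha_0=d\Psi\,\Psi^{-1}=dU\,U^{-1}+U\alpha U^{-1}.$$
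By (2.8),
$$\operatorname{tr}(dE\,E^{-1}\wedge dT\,T^{-1})=\operatorname{tr}(\beta\wedge\alpha_0)-\operatorname{tr}(\beta\wedge\alpha)-\operatorname{tr}(\alpha\wedge\alpha_0).$$
The middle term is holomorphic in $\mathbb D$. For $\eta=\operatorname{tr}(\beta\wedge\alpha_0)$, the difference equation gives
$$\eta-\eta^{[2]}=\operatorname{tr}(\beta\wedge dU\,U^{-1})-\operatorname{tr}(\alpha\wedge U^{-1}dU).\tag{5.2}$$

After conjugation by $u^\Lambda$, we have $\delta U=O(u^{-1})$ and $\partial U=O(u^{-2})$. The matrices $G$ and $C$ are lower triangular, and $C$ has small eigenvalues. So (2.7) and Cauchy's estimates give, after the same conjugation,
$$\delta\Psi\,\Psi^{-1}=O(|u|^{1/2}),\qquad \partial\Psi\,\Psi^{-1}=O(|u|^{-1}),$$
and likewise for $\Psi'$. Hence $\eta=O(|u|^{-1/2})$, and each term on the right of (5.2) is $O(|u|^{-3/2})$ in its half-plane.

Deform $\partial\mathbb D$ into the lines $\operatorname{Im}u=\pm\frac12$. Then $\oint\eta$ is the integral of (5.2) along $\operatorname{Im}u=-\frac12$. Closing the contour downwards kills the first term. Closing it upwards in the second term gives
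$$\oint\eta=-\oint\operatorname{tr}(\alpha\wedge U^{-1}dU).$$

Apply (5.1) to $U$ and use $\operatorname{tr}(\alpha\wedge U\alpha U^{-1})=-2R\alpha\wedge\alpha P$. We obtain
$$\oint\operatorname{tr}(dE\,E^{-1}\wedge dT\,T^{-1})=-2\oint(R\alpha\wedge dP-dR\wedge\alpha P-R\alpha\wedge\alpha P).$$
On the other hand, $dS\wedge dQ=(dR+R\alpha)\wedge(dP-\alpha P)$. Therefore $\oint\Theta=2\oint dR\wedge dP$. This vanishes, because the integrand is holomorphic outside $\mathbb D$ and is $O(u^{-2})$.

### 5.2 Gluing data with $t\ne0$

With $\omega_+=\omega(+\infty)$ we have $E=F\omega_+^{-1}$ and $T=F\omega^{-1}$. Replacing $E$ by $F$ changes $\Theta$ by
$$\operatorname{tr}\big(\omega_+^{-1}d\omega_+\wedge(F^{-1}dF-\omega^{-1}d\omega)\big).$$
This integrates to zero. Indeed, $\omega_+$ does not depend on $u$, the matrix $F^{-1}\partial F$ is holomorphic in $\mathbb D$, and $\omega^{-1}\partial\omega$ is periodic and decays at both ends of the cylinder.

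Let $\Theta_F$ be the new form. By Lemma 4.3,
$$FS^T=\tilde Q,\quad SF=-\tilde Q^T,\quad SQ=S\tilde Q=0,\quad F+F^T=-Q\tilde Q^T-\tilde QQ^T.$$
The continued relations also hold, with $\tilde F=F$. For $\alpha=dF\,F^{-1}$ and $\zeta=S\,dQ$ they give
$$\alpha Q=dQ-F\,d\tilde S^T,\qquad S\alpha=-dS-d\tilde Q^TF^{-1},\qquad S\alpha Q=\zeta-\tilde\zeta.$$
Substituting in (5.1),
$$\Theta_F=-d\tilde Q^T\wedge F^{-1}dQ+dS\wedge F\,d\tilde S^T+\zeta\wedge\tilde\zeta.$$
Consequently
$$\Theta_F-\tilde\Theta_F=-d\tilde Q^T\wedge(F^{-1}+F^{-T})dQ+dS\wedge(F+F^T)d\tilde S^T+2\zeta\wedge\tilde\zeta.$$

Here $F^{-1}+F^{-T}=-\tilde S^TS-S^T\tilde S$. With $\rho=(S\,d\tilde Q)\wedge(\tilde S\,dQ)$, the first term equals $-\zeta\wedge\tilde\zeta+\rho$ and the second equals $-\zeta\wedge\tilde\zeta-\rho$. So $\Theta_F=\tilde\Theta_F$.

Thus $\Theta_F$ is a holomorphic two-form on the family of annuli, invariant under $X\leftrightarrow Y$. This involution reverses the homology class of the contour. Hence $\oint\Theta_F=0$. By continuity this covers all curves on which $t\not\equiv0$.

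### 5.3 Gluing data with $t=0$

**Lemma 5.2.** *Let $Q,S$ have the form (2.9), with any $L\ge1$ and with $q,k,l,r$ varying over $\mathcal A_+$ subject to $lq+rk=0$. Near a point where $(lq)(0)=0$, the matrix $\Xi$ has the form (2.9). At such a point,*
$$\theta_3=4\pi iL\;d\big((lq)(0)\big).$$

*Proof.* Take for $Z$ the image under $\mathcal K$ of the polar part of $-u^{-L}qr/(1+lq)$ at $u=0$. Then $T\Xi$ is holomorphic, which proves the first claim.

The first term of $\Theta$ equals $-\operatorname{tr}(E^{-1}dE\wedge\Xi^{-1}d\Xi)$, that is,
$$-\operatorname{tr}\Big(\big[(1-kr)\,d(u^Lkl)-u^Lkl\,d(ql)\big]\wedge dZ\Big).$$
It has at most a simple pole at $u=0$, which arises when one differential acts on $u^{\pm L}$. Each term of the residue contains contractions of both types $lq$ and $rk$, and only one factor is varied. So each term contains $(lq)(0)$ or $(rk)(0)$, and vanishes. Finally,
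$$2\,dS\wedge dQ=2L\,\frac{du}u\wedge d(lq)$$
up to holomorphic terms. ∎

The form $\Theta$ is invariant under $(Q,S)\mapsto(Q/u,uS)$, because $SQ=0$. Lemmas 4.4 and 5.2 therefore give $\theta_3=0$ on curves of gluing data with $t\equiv0$.

Lemma 5.2 identifies $\theta_3$, at zero momentum and $g=0$, with the differential of $L$ times the momentum. This is why we regard its vanishing as level matching.

### 5.4 Independence

Choose $\delta q,\delta k$ over $\mathcal A_+$ with $l\,\delta q=1$ and $r\,\delta k=-1$, and keep $l,r$ fixed. By Lemma 5.2, on this tangent vector $\theta_1=\theta_2=0$ and $\theta_3\ne0$. It remains to show that $\theta_1$ and $\theta_2$ are independent.

Varying $T\Xi=E$ gives $\Xi^{-1}\delta\Xi=-\mathcal K[\Xi^{-1}T^{-1}\delta T\,\Xi]$. Put $Q'=\Xi^{-1}Q$, $S'=S\Xi$ and $n=c_1e_{21}+c_2e_{43}$, and suppose that $c_1\theta_1+c_2\theta_2=0$.

Variations of $Q$ alone show that $\operatorname{Res}(S'n\,\Xi^{-1}\delta Q)=0$ whenever $S\,\delta Q=0$. So $S'n$ is pointwise proportional to $S'$. As $n$ is nilpotent, $S'n=0$, and its first component gives $c_1l_2=0$. In the same way, variations of $S$ alone give $nQ'=0$ and $c_2k_3=0$. By (2.5), $c_1=c_2=0$. This completes the proof of Proposition 5.1.

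## 6 Existence

We first relax the problem by three parameters, and then show that they vanish.

Choose $z_1,z_2,z_3\in\mathcal A^7$ dual to $\theta_1,\theta_2,\theta_3$ at the base point, in the chart $z$. Let $z_{\rm gl}$ and $z_b$ be the seven loops obtained by omitting $S_{j_0}$ from (2.8) and from (4.2). For $\epsilon\in\mathbb C^3$ consider the holomorphic map
$$\Upsilon(P,R,G,b,\epsilon)=\Big(RP,\ \ \Pi_+\chi,\ \ \sigma\sigma'-\tau\tau',\ \ z_{\rm gl}-z_b-\sum_j\epsilon_jz_j\Big)$$
with values in $\mathcal A_{\le-1}\times\mathcal A_+\times\mathbb C\times\mathcal A^7$. It vanishes at the base point, where $\epsilon=0$.

**Lemma 6.1.** *The differential of $\Upsilon$ at the base point is Fredholm of index $17$.*

*Proof.* Freeze the $10+4+3$ parameters $G,\sigma,\sigma',\tau,\tau',\epsilon$ and drop the scalar equation. This lowers the index by $16$, so we must show that the remaining operator $\mathcal D_7$ has index $1$. Note that now $X=u$ and $Y=0$.

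Consider first the linearised difference $\mathcal D_8$ of all eight loops. By (4.1) and (4.2),
$$\delta q=\sigma\delta v+u\,\delta w,\quad \delta k=\tau\delta x+u\,\delta y,\quad \delta l^T=-J\delta v,\quad \delta r^T=-J(\delta x+u^LB^T\delta l^T)+\text{finite rank}.$$
The last term comes from $\delta B$, which depends only on a polar part of bounded order. So the map $(\delta v,\delta w,\delta x,\delta y)\mapsto(\delta q,\delta k,\delta l,\delta r)$ on $\mathcal A_+^8$ has index $-4$.

The variation $\delta\Gamma$ is compact, since $\Gamma$ is holomorphic in a larger disc. Up to compact terms and invertible factors, the two halves of $\mathcal D_8$ are
$$\delta P-\Gamma\begin{pmatrix}u^{-L}\delta q\\\delta k\end{pmatrix},\qquad \delta R-(u^L\delta l,\ \delta r)\Gamma^{-1}.$$
The sum map $\mathcal A_{\le m}\oplus\mathcal A_+\to\mathcal A$ has index $m+1$, and $\Gamma$ preserves $\mathcal A_+^4$. As functions of $\delta P,\delta R,\delta q,\delta k,\delta l,\delta r$, the two halves therefore have indices $\sum_a(1-\lambda_a)+2L$ and $\sum_a\lambda_a-2L$. The total index of $\mathcal D_8$ is $4-4=0$.

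Since $Q_{j_0}$ is invertible, the eighth component of $\mathcal D_8$ can be traded for the difference of the two variations of $SQ$. This difference is $\delta(RP)-u\,\delta\chi$. The map
$$(f,f')\mapsto f-uf',\qquad \mathcal A_{\le-1}\oplus\mathcal A_+\to\mathcal A,$$
has index $-1$. Hence $\operatorname{ind}\mathcal D_7=1$. ∎

By Lyapunov–Schmidt reduction, the zero set $\mathcal Z$ of $\Upsilon$ is locally an analytic subset of some $\mathbb C^{17+n}$ defined by $n$ equations. Its dimension at the base point is therefore at least $17$.

**Lemma 6.2.** *Near the base point, $\epsilon=0$ on $\mathcal Z$.*

*Proof.* By the curve selection lemma, it suffices to consider a holomorphic curve in $\mathcal Z$ passing through the base point at $s=0$. By Proposition 5.1,
$$0=\theta_i|_{z_{\rm gl}}(\delta z_{\rm gl})-\theta_i|_{z_b}(\delta z_b)=\sum_j\theta_i|_{z_{\rm gl}}(z_j)\,\delta\epsilon_j+O(|\epsilon|).$$
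The matrix $\theta_i(z_j)$ is close to the identity. So $|\delta\epsilon|\le\mathrm{const}\,|\epsilon|$, and $\epsilon(0)=0$ forces $\epsilon\equiv0$. ∎

**Lemma 6.3.** *The subset $t=0$ of $\mathcal Z$ has dimension at most $16$ at the base point.*

*Proof.* Take a point on the branch $(e,e')$ and replace $(P,R)$ by $(u^{-e'}P,u^{e'}R)$. By Lemmas 6.2 and 4.4, $u^{L'}P$ and $R$ are holomorphic in $\mathbb D$, hence polynomials.

By the form of $\Xi$, the first two columns of $\Psi$ and $\Psi'$ coincide. They are therefore entire, and form a polynomial matrix $\psi$. Likewise the last two rows of the inverses form a polynomial matrix $\phi$. Lemma 4.4 now gives (2.4) with length $L'$.

As $\Xi(-\infty)$ is unipotent, $C$ has zero diagonal, and (2.7) gives condition 2 of Definition 2.1 for the charges $\lambda+e'$, $\nu-e'$. Under left shortening $\sigma\ne0$, so $e=0$. Under right shortening $\tau\ne0$, so $e'=0$. Hence condition 3 persists.

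By Proposition 3.1, the triples $(P,R,V)$ that occur lie in finitely many $H$-orbits, each of dimension at most $10$. For a given triple, $G$ is determined up to a block diagonal lower triangular matrix, which has $6$ parameters. Then $b$ is determined by Lemma 4.4. ∎

*Proof of Theorem 2.2(a).* By Lemmas 6.1 and 6.3, $t$ does not vanish identically on $\mathcal Z$. So $\mathcal Z$ contains a holomorphic curve through the base point on which, after a change of parameter, $t=s^m$. By Lemma 6.2 and Proposition 4.5, each $s\ne0$ gives a solution of the $\mathbf P\mu$-system. Moreover,
$$\frac{t^L}\sigma\,\mu=\Psi\begin{pmatrix}AJ&\kappa B\\-\kappa B^T&\kappa DJ\end{pmatrix}\Psi^T\tag{6.1}$$
is holomorphic in $s$ and equals $M$ at $s=0$.

Holomorphy and convergence extend to all $u\notin i\mathbb Z$, by (4.1), (4.2) and the difference equation. Since $Y=t/u+O(t^2)$, equation (4.4) and Lemma 4.2 give $\gamma=\gamma_1t+o(t)$. If the normalisation (2.10) changed $P$ and $R$, we undo it by the second symmetry of Section 2.1. ∎

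## 7 Uniqueness and convergence

Assume now that $\xi$ is typical and simple. Then $\sigma,\tau\ne0$ at the base point. Write $p=X^LP$ and $\mathsf M=t^L\mu$.

**The family gives a formal solution.** On $\partial\mathbb D$, the functions $p$, $R$, $\mathsf M$ and $\tilde{\mathsf M}=\mathsf M^{[2]}$ are holomorphic in $s$ at $s=0$. So are
$$\tilde p=\Gamma\begin{pmatrix}\tilde q\\Y^L\tilde k\end{pmatrix},\qquad \tilde R^T=\Gamma^{-T}\begin{pmatrix}AJ&\kappa B\\-B^T&DJ\end{pmatrix}^{-1}\begin{pmatrix}Y^Lq/\sigma\\k/\tau\end{pmatrix}.$$
The coefficients $d$ in (2.6) are contour integrals of $p$ and $R$, and the coefficients $c$ are contour integrals of $\tilde p$ and $\tilde R$. So they are holomorphic in $s$. The functions $\mathsf M+\mathsf M^{[2]}$ and $(\mathsf M-\mathsf M^{[2]})/(X-Y)$ lie over $\mathcal A_+$. The Taylor series of the family is therefore a formal solution with $t=s^m$.

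**Fixing the symmetry.** The Lie algebra of $H$ acts freely on the leading term $(p,R,M)$. Indeed, the non-zero $p_a$ are linearly independent, and so are the non-zero $R_a$. An element that kills $p$ and $R$ is therefore zero, except that it can be a multiple of $e_{41}$ when both shortenings occur. That element moves $M$, by the proof of Proposition 3.1.

Choose ten linear functionals of the coefficients $d$ and of $\mathsf M(i/2)$ that are independent on the tangent space to the orbit. By the implicit function theorem, an $H$-transformation equal to $1$ at $s=0$ makes them independent of $s$. This holds for formal and for holomorphic families. We call the result *normalised*.

**Lemma 7.1.** *For each $m$ there is at most one normalised formal solution with leading term $\xi$.*

*Proof.* Write $\operatorname{Pf}\mathsf M=\varpi t^L$, and let $\mathsf M^*=\operatorname{Pf}\mathsf M\cdot\mathsf M^{-1}$, which is linear in $\mathsf M$. Equations (2.1) give
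$$\mathsf MR^T=X^L\tilde p,\qquad \mathsf M^*p=\varpi X^L\tilde R^T.\tag{7.1}$$
At leading order, $\tilde p(0)=p(0)\ne0$ and $\tilde R(0)=R(0)\ne0$. So (7.1) fixes the scale of $M_0$, shows that $\varpi$ is a unit, and fixes the leading terms of $\varpi,\tilde p,\tilde R$.

Suppose that the data $c,d,\mathsf M,\varpi$ of two solutions agree modulo $s^n$, with $n\ge1$. Let $\delta$ denote the coefficient of $s^n$ in their difference. By (2.6), $\delta p$ and $\delta R$ are polynomials obeying condition 1. The series $\delta\tilde p$ and $\delta\tilde R$ are regular at $u=0$ and have the same values there as $\delta p$ and $\delta R$. The matrix $\delta\mathsf M$ is regular at $u=i$, and by (2.2) it is regular for $\operatorname{Im}u>0$.

Work over $\mathbb C[\varepsilon]/\varepsilon^2$ with $(p,R,M_0)+\varepsilon(\delta p,\delta R,\delta\mathsf M)$. This triple satisfies (2.2), (7.1), $Rp=0$ and $\operatorname{Pf}\mathsf M=0$, all with $t=0$. Differentiating Lemma 2.3 gives $\Psi$ over this ring.

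The matrix $\Psi^{-1}\mathsf M\Psi^{-T}$ is periodic, entire and polynomially bounded, so it is constant. Its Pfaffian vanishes. After adjusting the lower left block of $G$, we have
$$\mathsf M=\mathrm{const}\cdot(\psi_1\psi_2^T-\psi_2\psi_1^T),$$
where $\psi$ denotes the first two columns of $\Psi$. Let $\phi$ denote the last two rows of $\Psi^{-1}$.

By (7.1), $\mathsf M^{[2]}R^T=\mathsf MR^T$ and $(\mathsf M^{[2]})^*p=\mathsf M^*p$ are divisible by $u^L$. As $\Gamma$ is invertible at $u=0$, this means that $R\psi$ and $\phi p$ are divisible by $u^L$. So $\psi$ and $\phi$ are entire, hence polynomial. They solve (2.4), and they obey the degree bounds by (2.7).

Since $\xi$ is simple, $(\delta p,\delta R,\delta\mathsf M)$ is an infinitesimal $H$-transformation plus $(0,0,cM_0)$. The condition $\delta\tilde p(0)=\delta p(0)$ in the first equation of (7.1) gives $c=0$. The normalisation then gives $\delta p=\delta R=\delta\mathsf M=0$.

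Now (7.1) gives $\delta\tilde p=0$ and $\delta(\varpi\tilde R)=0$. Evaluating the latter at $u=0$ gives $\delta\varpi=0$, and then $\delta\tilde R=0$. The two solutions thus agree modulo $s^{n+1}$. ∎

*Proof of Theorem 2.2(b).* Normalise the family from part (a). The substitution $s\mapsto e^{2\pi i/m}s$ preserves $t$ and the normalisation. By Lemma 7.1 it preserves the Taylor series, so the family is holomorphic in $t$. By Lemma 7.1 with $m=1$, every formal solution with leading term $\xi$ agrees with this family after normalisation. ∎

## 8 Summary and applications

### 8.1 Existence and convergence

We proved that every primary zero-momentum one-loop solution with $\gamma_1\ne0$ continues to an exact solution of the QSC at small coupling. Existence needs no genericity assumption, because one-loop solutions are always isolated modulo symmetry by Proposition 3.1. For typical simple solutions, the ansatz (2.6) used in perturbative computations has a unique solution up to symmetry, and its series converges.

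For a solution that is not typical, $\sigma$ or $\tau$ vanishes at the base point. If, say, $\sigma$ does, then both factors of $\sigma\sigma'=g^2$ vanish at $s=0$, so neither is a power series in $g^2$. This gives a mechanism for the odd powers of $g$ in the degenerating solutions of [5]. We have not determined $m$ or the number of branches in this case.

### 8.2 The $\mathfrak{sl}(2)$ sector

The hypotheses of Theorem 2.2(b) can be verified for all the operators $\operatorname{Tr}\mathcal D^{\mathsf S}\mathcal Z^L$, whether or not they are parity invariant.

**Corollary 8.1.** *Let $L,\mathsf S\ge2$, and let $\mathbf Q=\prod_{j=1}^{\mathsf S}(u-u_j)$ solve the $\mathfrak{sl}(2)$ Baxter equation with $\mathbf Q(i/2)=\mathbf Q(-i/2)$. Then it lifts to a solution of the QSC that is holomorphic in $g^2$ near $0$. The lift is unique in the sense of Theorem 2.2(b), and*
$$\gamma=g^2\sum_j\frac2{u_j^2+1/4}+O(g^4).$$

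*Proof.* Evaluate the Baxter equation at a root with the largest or the smallest imaginary part and compare moduli. This shows that all roots are real. Then $(u+\frac i2)^L\mathbf Q^{[2]}$ has all its zeros in the lower half-plane, so $\mathbf T\mathbf Q$ has simple zeros by the Hermite–Biehler theorem.

The example of Section 2.2 gives a primary typical solution. Since $M_{12}=-\mathbf Q^{[-1]}$, Lemma 2.4 shows that it has zero momentum and the stated $\gamma_1>0$.

To check simplicity, take a first-order deformation. Using $H$ and a change of basis, arrange that $p_2=R_3=1$ and $\psi_{1,1}=0$. Then $R_2=-p_3$, and $\psi_{1,2}$ still solves a Baxter equation. Its roots keep the quantities
$$L\arctan2u_j+\sum_k\arctan(u_j-u_k)$$
constant. The Jacobian of these functions is positive definite, so the roots do not move. Hence $p_3$ changes only by a constant, which is an $H$-transformation. Step 2 of the proof of Proposition 3.1, applied to first order, fixes the remaining data up to $H$. ∎

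### 8.3 What remains open

We have not counted the one-loop solutions of the non-compact chain, nor proved that all of them are simple. These are questions about the $g=0$ equations alone, of the kind answered for compact chains in [9, 10]. Our results are local in the coupling and give no estimate for the radius of convergence. They concern the QSC itself: its identification with the spectrum of the dilatation operator remains a conjecture.

## A Fundamental solutions with resonant exponents

We prove Lemma 2.3. The construction is Birkhoff's [11], carried out with parameters.

The matrix $W=u^\Lambda U(u+i)^{-\Lambda}=1+iK/u+\dots$ is holomorphic at infinity, and $\mathcal Y=u^\Lambda\Psi$ solves $\mathcal Y=W\mathcal Y^{[2]}$. The eigenvalues of $K$ are distinct. After conjugating by a matrix $\Phi_0$ that is holomorphic in $(P,R)$, we may assume that $K=\operatorname{diag}(\nu_j+c_j)$ with small $c_j$.

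Look for a formal solution $\Phi(u)u^{-N}u^{-C}$, where $\Phi=1+\sum_{n\ge1}\Phi_nu^{-n}$ and $C$ is lower triangular with diagonal $c_j$. The equation reads
$$\Phi=W\,\Phi^{[2]}\,(u+i)^{-N}(1+i/u)^{-C}u^N.$$
The last three factors form a power series in $1/u$, in which $C_{jk}$, $j>k$, first appears at order $1+\nu_j-\nu_k$. At order $u^{-n-1}$, the $(j,k)$ entry expresses
$$(\nu_j+c_j-\nu_k-c_k-n)(\Phi_n)_{jk}-\delta_{n,\nu_j-\nu_k}C_{jk}$$
through quantities determined earlier. If $n\ne\nu_j-\nu_k$, solve for $(\Phi_n)_{jk}$. Otherwise put $(\Phi_n)_{jk}=0$ and solve for $C_{jk}$. All coefficients are then holomorphic in $(P,R)$.

Truncating $\Phi$ at a high order gives $\mathcal Y_0$ with
$$\mathcal Y_0^{-1}W\mathcal Y_0^{[2]}=1+O(u^{-n'}),$$
where $n'$ is as large as we wish. The ordered product
$$\mathcal Y(u)=\mathcal Y_0(u)\prod_{n\ge0}\big(\mathcal Y_0^{-1}W\mathcal Y_0^{[2]}\big)(u+in)$$
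converges uniformly for large $u$ with $\operatorname{Im}u\ge-2$. It solves the equation and equals $\mathcal Y_0\,(1+O(u^{1-n'}))$. The product of the inverse factors over $n<0$ gives the solution for $\operatorname{Im}u\le2$.

The difference equation extends both solutions to the stated domains, and (2.7) holds when $n'$ is large. The two branches of $u^{-C}$ agree as $\operatorname{Re}u\to+\infty$ and differ by $e^{2\pi iC}$ as $\operatorname{Re}u\to-\infty$. This gives the two limits. ∎
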